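\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,times,amsmath,amssymb,amsthm}
\title{A short proof of the $L^s$ lower estimate for dilated and contracted $L^r$-optimal quantizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\dl}{\,d\lambda_d}

\begin{document}
\maketitle

\begin{abstract}
Take $r,s>0$, a distribution $P$ on $\R^d$ and an asymptotically
$L^r(P)$-optimal sequence of quantizers $(\alpha_n)_{n\ge1}$. Sagna obtained
an asymptotic lower bound for the $L^s$-quantization error of the dilated or
contracted grids $\mu+\theta(\alpha_n-\mu)$. We give a short elementary proof
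of this theorem under its original hypotheses. It consists in counting the
points of $\alpha_n$ in a sliding cube of volume $n^{-1/2}$. A single
inequality bounds every weighted quantization error from below in terms of
this count. With the exponent $r$ it determines the limit of the count, and
with the exponent $s$ it gives the theorem. We also prove the two
accompanying upper estimates.
\end{abstract}

\section{Introduction}

Consider a random vector $X$ with distribution $P$ on $\R^d$, the space being
equipped with an arbitrary norm $|\cdot|$. An $n$-quantizer is a nonempty set
$\alpha\subset\R^d$ with at most $n$ points. If $\widehat X^\alpha$ is a point
of $\alpha$ nearest to $X$, the error of order $r>0$ and its optimal value are
\[
\|X-\widehat X^\alpha\|_r^r=\int d(x,\alpha)^r\,dP(x),\qquad
e_{n,r}(P)=\inf_{\card(\alpha)\le n}\|X-\widehat X^\alpha\|_r .
\]
We write $P_a=f\cdot\lambda_d$ for the absolutely continuous part of $P$ with
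respect to Lebesgue measure $\lambda_d$. Throughout the paper we assume
\begin{equation}\label{H}
P_a\neq0\quad\text{and}\quad \mathbb E|X|^{r+\eta}<+\infty\ \text{ for some }\eta>0 .
\end{equation}
The definitions and the earlier results relevant to us are the following.

\begin{itemize}
\item For $t>0$, the \textbf{Zador constant} is
$J_{t,d}=\inf_{m\ge1}m^{t/d}e_{m,t}(U([0,1]^d))^t$, where $U$ denotes the
uniform distribution. It is positive, because $m$ balls of volume $1/(2m)$
miss at least half of the unit cube. By translation and scaling, the
definition says that
\begin{equation}\label{cube}
\frac1{k^d}\int_K d(y,\beta)^t\dl(y)\ \ge\ J_{t,d}\,k^t\,\card(\beta)^{-t/d}
\end{equation}
for every cube $K$ of side $k$ parallel to the axes and every finite nonempty
set $\beta$.

\item The number $C_{f,r}=\int f^{\frac d{d+r}}\dl$ is positive and finite.
Indeed, with $w(x)=(1+|x|)^{r+\eta}$, H\"older's inequality bounds it by
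$(\int fw\dl)^{\frac d{d+r}}(\int w^{-d/r}\dl)^{\frac r{d+r}}$. We put
\[
\rho=f^{\frac d{d+r}}/C_{f,r},\qquad Q_r(P)=J_{r,d}\,C_{f,r}^{1+r/d}.
\]
Thus $\rho$ is a probability density.

\item A sequence of $n$-quantizers $(\alpha_n)_{n\ge1}$ is called
\begin{itemize}
\item \textbf{$L^r(P)$-rate-optimal} when
$n^{r/d}\|X-\widehat X^{\alpha_n}\|_r^r$ is bounded,
\item \textbf{asymptotically $L^r(P)$-optimal} when this quantity tends to
$Q_r(P)$,
\item \textbf{$L^r(P)$-optimal} when each $\alpha_n$ attains $e_{n,r}(P)$.
\end{itemize}
\textbf{Zador's theorem} \cite{GL} states that $n^{r/d}e_{n,r}(P)^r\to Q_r(P)$
under \eqref{H}. We use it only in Theorem \ref{up2}.

\item Theorem \ref{low} below is Sagna's Theorem 2.1 in \cite{S}. It extends
Theorem 1 of Graf, Luschgy and Pag\`es \cite{GLP}, which is the case without
dilatation. Both proofs cut the density into dyadic level sets, approximate
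these by compact sets, and surround each compact set by a ``firewall''. They
then apply the empirical measure theorem and Zador's theorem to each piece.
Further upper estimates for dilated grids are given in \cite{E}.

\item Lower bounds in terms of a point density go back to Bennett's integral
\cite{B}. Rigorous forms appear in the $\Gamma$-convergence theory of location
problems \cite{BJR,MT,BBSS} and, for Orlicz norms, in \cite{DV}. We borrow one
device from this literature, namely adding a sparse regular grid so that the
rescaled distance becomes bounded. It is due to Mosconi and Tilli \cite{MT},
and is used for point configurations in \cite[Proposition 3.1]{BSV}. There one
extracts weak limits, both of the empirical measures and of the rescaled
errors, and compares them by differentiation of measures. The idea of
identifying the point density through the equality case of a convexity
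inequality is also classical (see \cite{GL,BBSS}).
\end{itemize}

Our simplification is to work with an explicit point count at level $n$. It
converges strongly in $L^1$, so the final passage to the limit is dominated
convergence. Level sets, the firewall lemma, the empirical measure theorem,
Zador's theorem, weak compactness and differentiation of measures are all
avoided. The only information on quantization that enters the proof of
Theorem \ref{low} is \eqref{cube}.

\medskip
\noindent{\sc notations}
\begin{itemize}
\item $K(x,h)=x+[-h/2,h/2]^d$, $B(x,u)$ is the closed ball for $|\cdot|$, and
$y_+=\max(y,0)$.
\item $D_n(x)=n^{1/d}d(x,\alpha_n)$ is the rescaled distance to the grid.
\item Given $\theta>0$ and $\mu\in\R^d$, we set
$\alpha_n^{\theta,\mu}=\mu+\theta(\alpha_n-\mu)$ and
$f_{\theta,\mu}(x)=f(\mu+\theta(x-\mu))$. The law of $\mu+(X-\mu)/\theta$ is
denoted by $P_{\theta,\mu}$. Its absolutely continuous part has density
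$\theta^df_{\theta,\mu}$.
\end{itemize}
Since $d(\mu+\theta(x-\mu),\alpha_n^{\theta,\mu})=\theta\,d(x,\alpha_n)$, we have
\begin{equation}\label{scale}
n^{s/d}\|X-\widehat X^{\alpha_n^{\theta,\mu}}\|_s^s
=\theta^s\int D_n^s\,dP_{\theta,\mu}
\ \ge\ \theta^{s+d}\int D_n^s\,f_{\theta,\mu}\dl ,
\end{equation}
with equality when $P=P_a$.

\section{Lower estimate}

Here is the main theorem. The distribution $P$ may have a singular part, and
$f$ is only assumed to be measurable. The last assertion is not in \cite{S},
but comes out of the same proof.

\begin{thm}\label{low}
Let $r,s>0$, assume \eqref{H}, and let $(\alpha_n)_{n\ge1}$ be asymptotically
$L^r(P)$-optimal. For all $\theta>0$ and $\mu\in\R^d$,
\begin{equation}\label{liminf}
\liminf_{n}\,n^{s/d}\|X-\widehat X^{\alpha_n^{\theta,\mu}}\|_s^s\ \ge\
\theta^{s+d}J_{s,d}\Big(\int f^{\frac d{d+r}}\dl\Big)^{s/d}
\int_{\{f>0\}}f_{\theta,\mu}\,f^{-\frac s{d+r}}\dl .
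\end{equation}
Moreover, the left-hand side is infinite if
$\lambda_d(\{f=0,\ f_{\theta,\mu}>0\})>0$.
\end{thm}

Set $h_n=n^{-1/(2d)}$ and define the point count
\[
\varphi_n(x)=n^{-1/2}\,\card\big(\alpha_n\cap K(x,h_n)\big).
\]
Each point of $\alpha_n$ contributes $n^{-1/2}h_n^d=1/n$ to the integral of
$\varphi_n$, so $\int\varphi_n\dl\le1$.

\begin{lem}\label{count}
Let $(\alpha_n)_{n\ge1}$ be any sequence of $n$-quantizers. For fixed
$t,\delta>0$ and a fixed nonnegative $g\in L^1(\lambda_d)$,
\[
\int D_n^t\,g\dl\ \ge\ J_{t,d}\int(\varphi_n+\delta)^{-t/d}g\dl-o(1)
\qquad(n\to+\infty).
\]
\end{lem}

\begin{proof}[\textbf{Proof}]
We add a lattice to the grid. Put
\[
\ell_n=(\delta n/2)^{-1/d},\qquad \beta_n=\alpha_n\cup\ell_n\mathbb Z^d,\qquad
v_n=n^{t/d}d(\cdot,\beta_n)^t\le D_n^t .
\]
There is a constant $c$, depending only on $\delta$ and the norm, such that
every $y\in\R^d$ is within $cn^{-1/d}$ of its nearest neighbours in $\beta_n$,
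both for $|\cdot|$ and for the maximum norm. In particular $v_n\le c^t$.

Let $k_n=h_n-2cn^{-1/d}$, so that $k_n/h_n\to1$. The points of $K(x,k_n)$ have
their nearest neighbours in $K(x,h_n)$. For $n$ large, independently of $x$,
the latter cube contains at most $(h_n/\ell_n+1)^d\le\delta\sqrt n$ lattice
points, hence at most $\sqrt n\,(\varphi_n(x)+\delta)$ points of $\beta_n$.
Writing $\chi_n=k_n^{-d}\mathbf 1_{K(0,k_n)}$, we get from \eqref{cube}
\[
(\chi_n*v_n)(x)\ \ge\ J_{t,d}\,(k_n/h_n)^t\,(\varphi_n(x)+\delta)^{-t/d}.
\]
Integrate this against $g$. On the right, replacing $(k_n/h_n)^t$ by $1$ costs
$o(1)$, since $(\varphi_n+\delta)^{-t/d}\le\delta^{-t/d}$. On the left,
Fubini's theorem gives
\[
\int(\chi_n*v_n)\,g\dl=\int v_n\,(\chi_n*g)\dl
\ \le\ \int D_n^t\,g\dl+c^t\,\|\chi_n*g-g\|_{L^1}.
\]
The last term tends to $0$ by the continuity of translations in
$L^1(\lambda_d)$.
\end{proof}

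\begin{lem}\label{dens}
Under the hypotheses of Theorem \ref{low}, $\varphi_n\to\rho$ in
$L^1(\lambda_d)$.
\end{lem}

\begin{proof}[\textbf{Proof}]
Put $p=r/d$ and fix $\delta>0$. We have $f=C_{f,r}^{1+p}\rho^{1+p}$ and
$\int D_n^rf\dl\le\int D_n^r\,dP\to J_{r,d}\,C_{f,r}^{1+p}$. So Lemma
\ref{count}, with $t=r$ and $g=f$, yields
\begin{equation}\label{opt}
\limsup_n\int\rho^{1+p}(\varphi_n+\delta)^{-p}\dl\le1 .
\end{equation}
The convex function $F(y)=y^{-p}+py-(1+p)$ satisfies $F(1)=F'(1)=0$ and
$F''\ge p$ on $(0,1]$. Hence $F(y)\ge\frac p2(1-y)_+^2$ for all $y>0$. Let
$A=\{\rho>\delta\}$, let $y_n=(\varphi_n+\delta)/\rho$ on $A$, and let
\[
\varepsilon_\delta=\int\min(\rho,\delta)\dl=\delta\lambda_d(A)+1-\int_A\rho\dl .
\]
By \eqref{opt} and $\int\varphi_n\dl\le1$,
\[
\limsup_n\int_AF(y_n)\,\rho\dl\ \le\ 1+p\big(1+\delta\lambda_d(A)\big)-(1+p)\int_A\rho\dl
\ \le\ (1+p)\,\varepsilon_\delta .
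\]
Now $(\rho-\varphi_n)_+\le\min(\rho,\delta)+\mathbf 1_A(1-y_n)_+\,\rho$, so the
Cauchy--Schwarz inequality for the probability $\rho\cdot\lambda_d$ gives
\[
\limsup_n\int(\rho-\varphi_n)_+\dl\ \le\
\varepsilon_\delta+\sqrt{2(1+p)\varepsilon_\delta/p}\,.
\]
By dominated convergence, $\varepsilon_\delta\to0$ as $\delta\downarrow0$.
Finally $\|\rho-\varphi_n\|_{L^1}\le2\int(\rho-\varphi_n)_+\dl$, because
$\int\varphi_n\dl\le\int\rho\dl$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{low}}]
Apply Lemma \ref{count} with $t=s$ and $g=f_{\theta,\mu}$. The function
$y\mapsto(y+\delta)^{-s/d}$ is bounded and uniformly continuous on
$[0,+\infty)$, and $\varphi_n\to\rho$ in measure by Lemma \ref{dens}.
Dominated convergence therefore gives
\[
\liminf_n\int D_n^s\,f_{\theta,\mu}\dl\ \ge\
J_{s,d}\int(\rho+\delta)^{-s/d}f_{\theta,\mu}\dl .
\]
As $\delta\downarrow0$, the function $(\rho+\delta)^{-s/d}$ increases to
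$C_{f,r}^{s/d}f^{-\frac s{d+r}}$ on $\{f>0\}$ and to $+\infty$ on $\{f=0\}$.
Both assertions follow from monotone convergence and \eqref{scale}.
\end{proof}

\begin{rem}
The empirical measure theorem, that is, the weak convergence of
$\frac1n\sum_{a\in\alpha_n}\delta_a$ to $\rho\cdot\lambda_d$, is a by-product
of Lemma \ref{dens}. Indeed,
$\int u\varphi_n\dl=\frac1n\sum_{a\in\alpha_n}u(a)+O(h_n)$ for every bounded
Lipschitz function $u$.
\end{rem}

\section{Upper estimate}

To cover all three theorems of \cite{S}, we now prove the two upper estimates
(Theorems 3.1 and 3.2 there). Section 2 does not depend on them. The
arguments are those of \cite{S} and \cite{GLP}, with two small changes: Lemma
\ref{dens} replaces the empirical measure theorem, and the point to be deleted
in Theorem \ref{up2} is found by one summation. In this section
$P=f\cdot\lambda_d$, and \eqref{H} remains in force.

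\begin{defi}
Following \cite{S}, we call $(\theta,\mu)$ \textbf{$P$-admissible} when
$\mu(1-\theta)+\theta\{f>0\}$ contains $\lambda_d$-almost every point of
$\{f>0\}$.
\end{defi}

Taking preimages under $x\mapsto\mu+\theta(x-\mu)$, we see that this means
$f_{\theta,\mu}=0$ almost everywhere on $\{f=0\}$. Equivalently,
$P_{\theta,\mu}\ll P$.

\begin{thm}\label{up1}
Let $0<s<r$, let $(\theta,\mu)$ be $P$-admissible, and let
$(\alpha_n)_{n\ge1}$ be asymptotically $L^r(P)$-optimal. If
$I=\int_{\{f>0\}}f_{\theta,\mu}^{\frac r{r-s}}f^{-\frac s{r-s}}\dl$ is finite,
then $(\alpha_n^{\theta,\mu})_{n\ge1}$ is $L^s(P)$-rate-optimal and
\[
\limsup_n n^{s/d}\|X-\widehat X^{\alpha_n^{\theta,\mu}}\|_s^s
\le\theta^{s+d}\,Q_r(P)^{s/r}\,I^{1-s/r}.
\]
\end{thm}

\begin{proof}[\textbf{Proof}]
By admissibility and H\"older's inequality,
\[
\int D_n^sf_{\theta,\mu}\dl
=\int_{\{f>0\}}(D_n^rf)^{s/r}\,f_{\theta,\mu}f^{-s/r}\dl
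\le\Big(\int D_n^r\,dP\Big)^{s/r}I^{1-s/r}.
\]
It remains to use the equality in \eqref{scale}.
\end{proof}

For $b\in(0,1/2)$ and $x$ outside the countable set $\bigcup_n\alpha_n$, put
\[
q_n(x)=\frac{\lambda_d\big(B(x,b\,d(x,\alpha_n))\big)}{P\big(B(x,b\,d(x,\alpha_n))\big)}\in(0,+\infty],
\qquad \psi_b=\sup_{n\ge1}q_n .
\]

\begin{thm}\label{up2}
Let $s>r$ and let $(\alpha_n)_{n\ge1}$ be $L^r(P)$-optimal. Assume that
$P_{\theta,\mu}\ll P$ and that $\psi_b^{s/(d+r)}\in L^1(P_{\theta,\mu})$ for
some $b\in(0,1/2)$. Then, with a constant $C(b)$ independent of $n$, $\theta$
and $\mu$,
\[
\limsup_n n^{s/d}\|X-\widehat X^{\alpha_n^{\theta,\mu}}\|_s^s
\le\theta^{s+d}\,C(b)\int_{\{f>0\}}f_{\theta,\mu}\,f^{-\frac s{d+r}}\dl<+\infty .
\]
\end{thm}

\begin{proof}[\textbf{Proof}]
Write $e_n=e_{n,r}(P)$. By Zador's theorem, $(\alpha_n)$ is asymptotically
$L^r(P)$-optimal.

\emph{Deleting a point.} Choose $L$ with $\int_{K(0,L)}\rho\dl>1/2$, and set
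$K=K(0,L+1)$. Since $\card(\alpha_n\cap K)\ge n\int_{K(0,L)}\varphi_n\dl$,
Lemma \ref{dens} shows that $K$ contains at least $n/2$ points of $\alpha_n$
for large $n$. Partition $K$ into at most $n/4$ cubes of diameter at most
$cn^{-1/d}$, with $c$ independent of $n$. At least $n/4$ points
$a\in\alpha_n$ then share their cube with another point of $\alpha_n$. Let
$(V_a)_{a\in\alpha_n}$ be a Borel partition of $\R^d$ according to a nearest
point of $\alpha_n$. Deleting such a point $a$ increases the distance to the
grid only on $V_a$, and by at most $cn^{-1/d}$. Hence
\[
e_{n-1}^r-e_n^r\le n^{-r/d}\int_{V_a}(D_n+c)^r\,dP .
\]
Summing over these points gives
$\frac n4(e_{n-1}^r-e_n^r)\le n^{-r/d}\int(D_n+c)^r\,dP=O(n^{-r/d})$. So there
is a constant $C$ such that $e_n^r-e_{n+1}^r\le Cn^{-1-r/d}$ for all $n\ge1$.

\emph{Adding a point.} Let $x\notin\bigcup_m\alpha_m$ and $u_n=d(x,\alpha_n)$.
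Every point of $B(x,bu_n)$ is at distance at least $(1-b)u_n$ from $\alpha_n$
and at most $bu_n$ from $x$. Comparing $\alpha_n$ with $\alpha_n\cup\{x\}$, we
obtain
\begin{equation}\label{add}
\big((1-b)^r-b^r\big)\,u_n^r\,P\big(B(x,bu_n)\big)\le e_n^r-e_{n+1}^r\le Cn^{-1-r/d}.
\end{equation}
Since $\lambda_d(B(x,bu_n))$ is a constant multiple of $u_n^d$, this gives
$D_n^s\le C(b)\,q_n^{s/(d+r)}$.

\emph{Passing to the limit.} If $x\in\mathrm{supp}(P)$, then \eqref{add} forces
$u_n\to0$. By Lebesgue's differentiation theorem, $q_n\to1/f$ almost
everywhere for $P$, hence for $P_{\theta,\mu}$. As $q_n\le\psi_b$, dominated
convergence yields
\[
\limsup_n\int D_n^s\,dP_{\theta,\mu}\le C(b)\int f^{-\frac s{d+r}}\,dP_{\theta,\mu}<+\infty ,
\]
and \eqref{scale} completes the proof.
\end{proof}

\section{A necessary condition for $L^s(P)$-rate-optimality}

The two assertions of Theorem \ref{low} have the following immediate
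consequence. It shows that the admissibility hypothesis of Section 3 cannot be
removed.

\begin{cor}\label{nec}
Let $r,s>0$, let $P=f\cdot\lambda_d$ satisfy \eqref{H}, and let
$(\alpha_n)_{n\ge1}$ be asymptotically $L^r(P)$-optimal. If
$(\alpha_n^{\theta,\mu})_{n\ge1}$ is $L^s(P)$-rate-optimal, then
$(\theta,\mu)$ is $P$-admissible and
$\int_{\{f>0\}}f_{\theta,\mu}f^{-\frac s{d+r}}\dl<+\infty$.
\end{cor}

\section{Examples}

\subsection{Gaussian distribution}
Let $P=\mathcal N(m;\Sigma)$ with $\Sigma$ invertible, and take $\mu=m$. The
bound \eqref{liminf} is infinite when $\theta^2\le s/(d+r)$. Otherwise it is a
constant multiple of $\theta^{s+d}\big(\theta^2-\frac s{d+r}\big)^{-d/2}$,
which is smallest at $\theta^\star=\sqrt{(d+s)/(d+r)}$. These are the
threshold and the scaling number found in \cite{S}.

\subsection{Exponential distribution}
Let $d=1$ and $f(x)=e^{-x}\mathbf 1_{\{x>0\}}$. For any $\mu$, the bound
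\eqref{liminf} is finite exactly when $\theta>s/(1+r)$. On the other hand,
$\{f_{\theta,\mu}>0\}=(\mu(1-1/\theta),+\infty)$, so $(\theta,\mu)$ is
$P$-admissible exactly when $\mu(\theta-1)\ge0$. If $\theta>s/(1+r)$ and
$\mu(\theta-1)<0$, Corollary \ref{nec} thus excludes $L^s(P)$-rate-optimality,
although \eqref{liminf} alone does not.

\end{document}
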